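\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{A Short Proof of Shear-Induced Blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chemnitz, Engel and Scheutzow proved that a planar Ornstein--Uhlenbeck flow with a sufficiently strong radius-dependent rotation has no set attractor and, under an integrability condition, is not strongly complete. We give a short proof of their theorem, with the same hypotheses and all of its conclusions. The proof steers only the difference of the radii of two trajectories. Up to a negligible error this is a real martingale, so a time change replaces the rough path estimates of the original argument. One exponential supermartingale then gives a growth bound that contains both exponential expansion and blow-up. A separate section gives a short proof of the matching converse.
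\end{abstract}

\section{Introduction}

This note concerns the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
\dd X(t)=-X(t)\,\dd t+\rho(|X(t)|)\begin{pmatrix}0&1\\-1&0\end{pmatrix}X(t)\,\dd t+\dd W(t),
\end{equation}
driven by a planar Brownian motion $W$. The angular velocity $\rho\in C^2([0,\infty))$ satisfies $\rho'(0)=0$.

\subsection{Stochastic Flows}

The modulus of a single solution has the same law for every $\rho$, so a fixed initial condition almost surely does not explode. Chemnitz, Engel and Scheutzow \cite{CES} discovered that the shear $\rho'$ can nevertheless carry exceptional initial conditions, which depend on the noise, to infinity.

Write $\varphi_t(x)=\varphi(t,\omega,x)$ for the maximal solution started at $x$, and $\tau^\star(x)$ for its explosion time. For $\M\subseteq\R^2$, put
\[
\tau^\star(\M):=\inf_{x\in\M}\tau^\star(x),\qquad \rad\M:=\sup_{x\in\M}|x|.
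\]
The flow is \emph{strongly complete} if $\tau^\star(\R^2)=\infty$ almost surely. We denote the closed centered disc of radius $r$ by $B_r$. A \emph{continuum} is a compact connected set with at least two points.

\subsection{Main results}

Our goal is the blow-up theorem of \cite{CES}, their Theorem C, in the full version stated in their Section 5.

\begin{maintheorem}[Chemnitz, Engel, Scheutzow]\label{thm:main}
There is a universal constant $K_2>0$ for which the following holds. Suppose that, for some $r^*>0$,
\begin{gather}
|\rho'(r)|\geq K_2\,r^3\quad\text{for all }r\geq r^*,\tag{NoAtt}\label{NoAtt}\\
|\rho'|\text{ is nondecreasing on }[r^*,\infty),\qquad
\limsup_{r\to\infty}\frac{|\rho''(r)|}{|\rho'(r)|}<\infty.\tag{Reg}\label{Reg}
\end{gather}
\begin{enumerate}
\item[(a.i)] The flow has no weak set attractor.
\item[(a.ii)] Every continuum $\M$ satisfies
\[
\P\Big(\tau^\star(\M)<\infty\ \text{ or }\ \liminf_{t\to\infty}\tfrac1t\log\rad\varphi_t(\M)>0\Big)>0.
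\]
\item[(a.iii)] Given $\varepsilon>0$, there is a radius $R_\varepsilon$ such that this probability is at least $1-\varepsilon$ for all continua that meet $B_1$ and have radius at least $R_\varepsilon$.
\end{enumerate}
Suppose in addition that
\begin{equation}
\int_{r^*}^\infty|\rho'(r)|^{-1/3}\,\dd r<\infty.\tag{NoCom}\label{NoCom}
\end{equation}
\begin{enumerate}
\item[(b.i)] The flow is not strongly complete. In fact, almost surely some solution tends to infinity in finite time.
\item[(b.ii)] Every continuum contains, with positive probability, the initial point of such a solution.
\item[(b.iii)] Given $\varepsilon>0$, there is a radius $R_\varepsilon$ such that every continuum that meets $B_1$ and has radius at least $R_\varepsilon$ contains, with probability at least $1-\varepsilon$, a point that explodes by time $\varepsilon$.
\end{enumerate}
\end{maintheorem}

All six statements come from one inequality. We show that, for large $R$, every continuum $\M$ that meets $B_1$ and has radius at least $2R$ satisfies
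\begin{equation}\label{eq:intro}
\int_R^{\rad\varphi_t(\M)}|\rho'(r)|^{-1/3}\,\dd r\ \geq\ K_2^{-1/3}\,t\qquad\text{for all }t<\tau^\star(\M)
\end{equation}
with probability at least $1-2R^{-2}-e^{2-R}$.

The second main theorem of \cite{CES} shows that the exponents above are sharp. We reprove it as well. It plays no part in the proof of Theorem \ref{thm:main}.

\begin{maintheorem}[Chemnitz, Engel, Scheutzow]\label{thm:converse}
Let $\hat\rho(r):=1\vee\max_{[0,r]}|\rho'|$.
\begin{enumerate}
\item[(a)] If $\int_0^\infty\hat\rho(r)^{-1/3}\,\dd r=\infty$, the flow is strongly complete.
\item[(b)] If $|\rho'(r)|\leq K_1r^3$ for all large $r$, where $K_1:=12^{-4}$, the flow has a weak set attractor.
\end{enumerate}
\end{maintheorem}

\subsection{Blow-up by Overtaking}

Here is an informal account of the proof. Let $q=|\rho'(r)|^{-1/3}$, and follow two solutions whose radii $R_1$ and $R_2$ start at $r$ and $r-q$, for a time of order $q^2$. In the identity
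\[
R_1\vee R_2=R_1+(R_2-R_1)^+,
\]
the first term loses at most a constant times $rq^2$ on average. The second term gains a constant times $q$, provided that the inner point overtakes the outer one by $q$ with probability bounded below. The gain wins when $rq$ is small, which is \eqref{NoAtt}. We then keep the leader, pick a new follower in the connected set, and repeat. The radius grows at a speed of order $1/q$, which is \eqref{eq:intro}.

The scale $q$ and the repeated choice of two points are taken from \cite{CES}. So are the use of an anchor point near the origin and the idea of letting the shear separate the angles before the overtaking. We simplify the argument in three places.

\begin{enumerate}
\item In \cite{CES}, both radii and the relative angle are kept close to a controlled trajectory, uniformly over a class of coefficients. This uses the support of the Brownian rough path and quantitative continuity of the It\^o--Lyons map. By the identity above, only the gap $R_1-R_2$ has to be steered. The gap is almost a real martingale, and such a martingale is a Brownian motion in its own clock, whatever the coefficients are.
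\item One supermartingale replaces the grid of radii, the discrete growth rate and the comparison with a random walk.
\item Two nearby points are separated by an explicit feedback control, which reduces that step to a scalar differential inequality.
\end{enumerate}

\subsection{Related literature}

\emph{Strong Completeness:} The proof in \cite{CES} is the only earlier proof of Theorem \ref{thm:main} that we know. Li and Scheutzow \cite{LiS} showed that smooth bounded coefficients do not guarantee strong completeness. They also use a time change to get bounds that are uniform over a family of martingales. Leimbach and Scheutzow \cite{LeS} gave a counterexample with additive noise. Sufficient conditions that limit the rotational part of the drift are due to Scheutzow and Schulze \cite{SSch} and to Li and Ying \cite{LY}. Our Lemma \ref{lem:ball} is a pathwise estimate of that kind, made in a rotating frame as in \cite{CES}.

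\emph{Growth of Connected Sets:} Cranston, Scheutzow and Steinsaltz \cite{CSS} proved linear expansion for isotropic Brownian flows with a positive Lyapunov exponent. Scheutzow and Steinsaltz \cite{SSt} treated more general martingale fields. The principle that the leader of two points gains in expectation, and that connectedness supplies a new follower, comes from these works.

\emph{Random Attractors:} For Theorem \ref{thm:converse}\,(b) we use the existence criterion of Crauel, Dimitroff and Scheutzow \cite{CDS}. As in \cite{CES}, we verify it by tracking discs, a method of Leimbach, Mattingly and Scheutzow \cite{LMS}.

\subsection{Structure of the paper}

Section \ref{sec:prelim} lists the standard facts that we need. Section \ref{sec:blowup} proves Theorem \ref{thm:main}, using Appendix \ref{app:sep} for (a.ii) and (b.ii). Section \ref{sec:converse} proves Theorem \ref{thm:converse}. No result of \cite{CES} is used.

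\section{Preliminaries}\label{sec:prelim}

\subsection{The Local Flow and Set Attractors}

We identify $\R^2$ with $\C$ and write $x\cdot y$ for the real inner product. The drift of \eqref{SDE} becomes
\[
F(x)=-\big(1+i\rho(|x|)\big)x.
\]
We work on the two-sided Wiener space, with $W(t)=\omega(t)$, shifts $\theta_t\omega=\omega(t+\cdot)-\omega(t)$, and the usual forward filtration $(\F_t)_{t\geq0}$. Wiener measure charges every nonempty open set for the topology of locally uniform convergence.

For each $\omega$, the function $X-\omega$ solves an ordinary differential equation with a locally Lipschitz right-hand side. Hence $\varphi$ is jointly continuous in $(t,\omega,x)$ on the open set $\{t<\tau^\star(x)\}$, and $|\varphi_t(x)|\to\infty$ as $t$ approaches a finite explosion time. For compact $\M$, the infimum $\tau^\star(\M)$ is attained and is a stopping time.

A \emph{weak set attractor} is defined only for strongly complete flows. It is a nonempty random compact set $A(\omega)$, measurable with respect to the past, with two properties. First, $\varphi_t(A(\omega))=A(\theta_t\omega)$ almost surely for each $t\geq0$. Second, for each bounded set $B$,
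\[
\sup_{x\in B}\dist\big(\varphi_t(x),A(\theta_t\omega)\big)\to0\quad\text{in probability as }t\to\infty.
\]

\subsection{Martingales in Their Own Clock}

Let $\beta$ be a standard real Brownian motion. We fix the universal constants
\begin{equation}\label{eq:const}
p:=\min_{\lambda\in\{0,3\}}\P\Big(\max_{u\leq60}|\beta(u)+\lambda u|\leq\tfrac14\Big)>0,\qquad
\kappa:=\frac{p^2}{60},\qquad K_2:=\kappa^{-3}.
\end{equation}
By the Dambis--Dubins--Schwarz theorem \cite[Chapter V, Theorem 1.7]{RY}, every continuous real martingale $N$ with $N(0)=0$ has the form $\beta(\langle N\rangle)$ for a Brownian motion $\beta$ on an extension of the probability space. Therefore, if $\langle N\rangle\leq60$ at all times, then
\begin{equation}\label{eq:tube}
\P\Big(\sup_{s\geq0}\big|N(s)+\lambda\langle N\rangle(s)\big|\leq\tfrac14\Big)\geq p\qquad\text{for }\lambda\in\{0,3\}.
\end{equation}

\section{Expansion and Blow-up (Proof of Theorem \ref{thm:main})}\label{sec:blowup}

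Assume \eqref{NoAtt} and \eqref{Reg}, with $K_2$ as in \eqref{eq:const}. Then $\rho'$ has constant sign on $[r^*,\infty)$. Complex conjugation replaces $\rho$ by $-\rho$, so we may take this sign to be positive. On $[r^*,\infty)$ the function
\[
q(r):=\rho'(r)^{-1/3}
\]
is nonincreasing and satisfies $q(r)\leq\kappa/r$.

\subsection{General Criterion}

We first show that a gain for pairs of points forces the growth of connected sets.

\begin{lemma}\label{lem:crit}
Let $R\geq r^*\vee2$. Suppose that, whenever $|x|=r\geq R$ and $|y|=r-q(r)$, there is a stopping time $\tau=\tau(x,y)\leq15q(r)^2$, jointly measurable in $(x,y,\omega)$, such that $|\varphi_t(x)|$ and $|\varphi_t(y)|$ lie in $[r-1,r+1]$ for $t\leq\tau$, and
\begin{equation}\label{eq:step}
\E\exp\Big(r-\max\big(|\varphi_\tau(x)|,|\varphi_\tau(y)|\big)\Big)\leq e^{-15\kappa q(r)}.
\end{equation}
Let $\M$ be a continuum that meets $B_1$ and has radius at least $2R$. Then, with probability at least $1-2R^{-2}-e^{2-R}$,
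\begin{equation}\label{eq:growth}
\rad\varphi_t(\M)\geq Re^t\quad\text{and}\quad\int_R^{\rad\varphi_t(\M)}q(r)\,\dd r\geq\kappa t\qquad\text{for all }t<\tau^\star(\M).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1 -- The Recursion:}
We define stopping times $T_k$, leaders $x_k$ and barriers $a_k$, and write $r_k:=|x_k|$ and $q_k:=q(r_k)$. Start with $T_0=0$, $a_0=R$ and a point $x_0\in\M$ with $r_0\geq2R$. We perform step $k$ if
\begin{enumerate}
\item[(i)] $r_k\geq a_k+2$,
\item[(ii)] $T_k<\tau^\star(\M)$, and
\item[(iii)] $\varphi_{T_k}(\M)$ contains a point of modulus $r_k-q_k$.
\end{enumerate}
In that case let $y_k$ be the lexicographically smallest point as in (iii), which is an $\F_{T_k}$-measurable choice. Run the solutions through $x_k$ and $y_k$ until
\[
T_{k+1}:=T_k+\tau(x_k,y_k)(\theta_{T_k}\omega).
\]
Let $x_{k+1}$ be the endpoint of larger modulus (the first in case of a tie), and put
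\[
a_{k+1}:=a_k+15\kappa q_k.
\]
The recursion stops at the first index $\nu\leq\infty$ at which one of (i)--(iii) fails.

For $k<\nu$ we have $a_{k+1}\leq a_k+1\leq r_k-1$. Since $q$ is nonincreasing,
\[
\kappa(T_{k+1}-T_k)\leq15\kappa q_k^2=q(r_k)\,(a_{k+1}-a_k)\leq\int_{a_k}^{a_{k+1}}q(r)\,\dd r.
\]
Summing and using $q(r)\leq\kappa/r$, we get
\begin{equation}\label{eq:clock}
\kappa T_k\leq\int_R^{a_k}q(r)\,\dd r\leq\kappa\log\frac{a_k}{R}\qquad\text{for all finite }k\leq\nu.
\end{equation}

\textbf{Step 2 -- Two Exceptional Events:}
By \eqref{eq:step} and the strong Markov property, $\exp(a_{k\wedge\nu}-r_{k\wedge\nu})$ is a positive supermartingale. Its initial value is at most $e^{-R}$, and it exceeds $e^{-2}$ if (i) fails. By the maximal inequality, the probability that (i) ever fails is at most $e^{2-R}$.

Fix an anchor $z\in\M\cap B_1$ and let $X(t)=\varphi_t(z)$. It\^o's formula gives
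\[
\dd|X|^2=(2-2|X|^2)\,\dd t+2X\cdot\dd W.
\]
So $e^{-2t}(1+|X(t)|^2)$, stopped when $|X(t)|$ first equals $Re^t$, is a bounded positive supermartingale with initial value at most $2$. The probability that $|X(t)|$ ever reaches $Re^t$ is therefore at most $2R^{-2}$.

\textbf{Step 3 -- Growth:}
Suppose that neither exceptional event occurs. By \eqref{eq:clock} and (i), every finite $k\leq\nu$ satisfies
\[
|\varphi_{T_k}(z)|\leq Re^{T_k}\leq a_k<r_k-q_k.
\]
If (ii) holds, then $\varphi_{T_k}(\M)$ is connected and contains both $\varphi_{T_k}(z)$ and $x_k$, so (iii) holds too. Thus the recursion can stop only because $T_\nu\geq\tau^\star(\M)$.

Let $t<\tau^\star(\M)$. We claim that $T_k\leq t<T_{k+1}$ for some $k<\nu$. Otherwise $\nu=\infty$ and $T_k\leq t$ for all $k$. Then the $r_k$ are bounded, because $\varphi$ is continuous on $[0,t]\times\M$. Hence the $q_k$ are bounded away from zero and $a_k\to\infty$, which contradicts (i).

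For this $k$, the solution through $x_k$ shows that $\rad\varphi_t(\M)\geq r_k-1\geq a_{k+1}$. Both inequalities in \eqref{eq:growth} now follow from \eqref{eq:clock} at the index $k+1$.
\end{proof}

\subsection{The Overtaking Estimate}

\begin{lemma}\label{lem:key}
The hypothesis of Lemma \ref{lem:crit} holds for all sufficiently large $R$.
\end{lemma}

\begin{proof}
Let $r$ be large, so that $q:=q(r)$ is small, and let $|x|=r$ and $|y|=r-q$. The constants in $O(\cdot)$ are deterministic and depend only on $\rho$. Write
\[
\varphi_t(x)=R_1(t)e_1(t),\qquad\varphi_t(y)=R_2(t)e_2(t),\qquad e_j=e^{i\phi_j},
\]
with continuous real angles $\phi_j$. Define
\[
\tau:=15q^2\wedge\inf\big\{t\geq0:\ R_1(t)-R_2(t)\notin(-q,2q)\ \text{ or }\ |R_1(t)-r|\geq\sqrt q\,\big\}.
\]
Until $\tau$, both radii are within $\sqrt q+2q\leq1$ of $r$. With $g(u):=-u+\frac1{2u}$, It\^o's formula gives
\begin{equation}\label{eq:polar}
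\dd R_j=g(R_j)\,\dd t+e_j\cdot\dd W,\qquad
\dd\phi_j=-\rho(R_j)\,\dd t+R_j^{-1}(ie_j)\cdot\dd W.
\end{equation}
On $[0,\tau]$ the drift moves $R_1$ by at most $15q^2\cdot2r\leq30\kappa q$, and the martingale part of $R_1$ has variance at most $15q^2$. Hence
\begin{equation}\label{eq:leader}
\E[R_1(\tau)-r]\geq-30\kappa q,\qquad\E\big[(R_1(\tau)-r)^2\big]=O(q^2).
\end{equation}

\textbf{Step 1 -- The Gap and the Relative Angle:}
For $s\leq\sigma:=\tau/q^2\leq15$, put
\[
D(s):=\frac{(R_1-R_2)(q^2s)}{q}\in[-1,2],\qquad\vartheta(s):=(\phi_2-\phi_1)(q^2s).
\]
In the filtration $(\F_{q^2s})_{s\geq0}$, the martingale part of $D$ is
\[
N(s):=\frac1q\int_0^{q^2s\wedge\tau}(e_1-e_2)\cdot\dd W,\qquad
\langle N\rangle(s)=\int_0^{s\wedge\sigma}2\big(1-\cos\vartheta(u)\big)\,\dd u\leq60.
\]
We claim that, on an event $G$ of probability $1-O(q)$, we have $|R_1(\tau)-r|<\sqrt q$ and
\begin{equation}\label{eq:approx}
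|D(s)-1-N(s)|\leq\frac14,\qquad
\Big|\vartheta(s)-\vartheta(0)-\int_0^sD(u)\,\dd u\Big|\leq\frac14\qquad\text{for all }s\leq\sigma.
\end{equation}

The bound on $R_1(\tau)$ follows from \eqref{eq:leader} and Chebyshev's inequality. Since $|g'|\leq2$ on $[1,\infty)$, we always have $|D-1-N|\leq60q^2$. Next, $(\log\rho')'$ is bounded at infinity by \eqref{Reg}, so
\[
q^3\rho'(u)=\frac{\rho'(u)}{\rho'(r)}=1+O(\sqrt q)\qquad\text{for }|u-r|\leq\sqrt q+2q.
\]
By the mean value theorem, the drift of $\vartheta$ is $q^2(\rho(R_1)-\rho(R_2))=D+O(\sqrt q)$. The martingale part of $\vartheta$ has quadratic variation $O(q^2)$, so by Doob's inequality its maximal modulus exceeds $\frac18$ with probability $O(q^2)$. This proves the claim.

\textbf{Step 2 -- Overtaking:}
Let $\zeta:=\sigma\wedge\inf\{s\leq\sigma:\cos\vartheta(s)=-1\}$. We hold the gap almost constant until the points are on opposite sides of the origin, and then push it down. That is, we consider
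\begin{align*}
E_1&:=\Big\{|N(s)|\leq\tfrac14\ \text{ for all }s\leq\zeta\Big\},\\
E_2&:=\Big\{\big|N(s)-N(\zeta)+3\big(\langle N\rangle(s)-\langle N\rangle(\zeta)\big)\big|\leq\tfrac14\ \text{ for all }s\geq\zeta\Big\}.
\end{align*}
By \eqref{eq:tube} with $\lambda=0$, we have $\P(E_1)\geq p$. The event $E_1$ is determined at time $\zeta$, so $N(\zeta+\cdot)-N(\zeta)$ is a martingale under $\P(\,\cdot\mid E_1)$. Thus \eqref{eq:tube} with $\lambda=3$ gives $\P(E_2\mid E_1)\geq p$.

We show that $D(\sigma)=-1$ on $G\cap E_1\cap E_2$. On $[0,\zeta]$ we have $D\geq\frac12$, and $\vartheta$ increases by at most $2\pi$. So \eqref{eq:approx} gives $\frac\zeta2-\frac14\leq2\pi$, whence $\zeta<14$. On $[\zeta,\sigma]$ we have
\begin{equation}\label{eq:down}
D(s)\leq\tfrac74-3\big(\langle N\rangle(s)-\langle N\rangle(\zeta)\big).
\end{equation}
Suppose that $\sigma=15$. Then $\cos\vartheta(\zeta)=-1$. For $s\in[\zeta,\zeta+\frac12]$, the bounds \eqref{eq:approx} and $|D|\leq2$ give
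\[
|\vartheta(s)-\vartheta(\zeta)|\leq\tfrac32<\tfrac\pi2,
\]
so that $\cos\vartheta(s)\leq0$. Hence $\langle N\rangle$ increases by at least $1$ on this interval. Now \eqref{eq:down} gives $D(\zeta+\frac12)\leq-\frac54$, which is impossible.

Therefore $\sigma<15$. We also have $D(\sigma)<2$ by \eqref{eq:down}, and $|R_1(\tau)-r|<\sqrt q$ on $G$. The only remaining reason for stopping is $D(\sigma)=-1$. We conclude that
\begin{equation}\label{eq:overtake}
\P\big(R_2(\tau)=R_1(\tau)+q\big)\geq p^2-O(q)=60\kappa-O(q).
\end{equation}

\textbf{Step 3 -- The Net Gain:}
Let
\[
\Delta:=\max\big(R_1(\tau),R_2(\tau)\big)-r=\big(R_1(\tau)-r\big)+\big(R_2(\tau)-R_1(\tau)\big)^+.
\]
The last term lies in $[0,q]$. So \eqref{eq:leader} and \eqref{eq:overtake} give $\E\Delta\geq30\kappa q-O(q^2)$ and $\E\Delta^2=O(q^2)$. Since $|\Delta|\leq1$, for large $r$ we obtain
\[
\E e^{-\Delta}\leq1-\E\Delta+\E\Delta^2\leq1-30\kappa q+O(q^2)\leq e^{-15\kappa q}.\qedhere
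\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemmas \ref{lem:crit} and \ref{lem:key}, the following is true for all large $R$. For every continuum that meets $B_1$ and has radius at least $2R$, the bounds \eqref{eq:growth} hold with probability at least $1-2R^{-2}-e^{2-R}\geq\frac12$.

\begin{proof}[Proof of Theorem \ref{thm:main} (a)]
The first bound in \eqref{eq:growth} gives (a.iii), with $R_\varepsilon=2R$ for $R$ large enough.

If there were a weak set attractor $A$, the flow would be strongly complete. Moreover, $\rad\varphi_t(B_{2R})$ would be bounded in probability as $t\to\infty$, because the law of $\rad A(\theta_t\omega)$ does not depend on $t$. This contradicts \eqref{eq:growth} and proves (a.i).

Now let $\M$ be any continuum, and apply Lemma \ref{lem:sep} to two of its points. For some $T$, with positive probability, either $\tau^\star(\M)\leq T$, or $\varphi_T(\M)$ is a continuum that meets $B_1$ and has radius at least $2R$. In the second case, by the Markov property, \eqref{eq:growth} holds for $\varphi_T(\M)$ and the shifted noise with conditional probability at least $\frac12$. This proves (a.ii).
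\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (b)]
The second bound in \eqref{eq:growth} forces
\[
\tau^\star(\M)\leq\frac1\kappa\int_R^\infty q(r)\,\dd r.
\]
By \eqref{NoCom}, the right-hand side is finite and tends to $0$ as $R\to\infty$. This proves (b.iii), and the argument for (a.ii) now gives (b.ii). Applying (b.iii) to large discs and letting $\varepsilon\to0$ shows that $\tau^\star(\R^2)=0$ almost surely, which gives (b.i).
\end{proof}

\section{The Converse (Proof of Theorem \ref{thm:converse})}\label{sec:converse}

We now drop the assumptions of Section \ref{sec:blowup}.

\subsection{A Pathwise Estimate}

For $r>0$, let $W^r(t):=\int_0^te^{i\rho(r)s}\,\dd W(s)$, defined pathwise by integration by parts. This is again a planar Brownian motion.

\begin{lemma}\label{lem:ball}
Let $r>4w>0$, let $\Lambda:=\max_{|u-r|\leq4w}|\rho'(u)|$, and let $v>4\Lambda w^2+4w-r$. If $|W^r|\leq w$ on $[0,t]$ and $|v|t\leq3w$, then $t<\tau^\star(B_r)$ and $\rad\varphi_t(B_r)\leq r+vt+w$.
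\end{lemma}

\begin{proof}
Let $X$ be a solution started in $B_r$, and put $Z(s):=e^{i\rho(r)s}X(s)-W^r(s)$. Then
\[
\dot Z=-(1+ih)(Z+W^r),\qquad h:=\rho(|X|)-\rho(r).
\]
If $|Z(s)|=r+vs$ at some time $s\leq t$, then $|X(s)|$ is within $4w$ of $r$, so $|h|\leq4\Lambda w$. At such a time,
\[
\frac{\dd}{\dd s}|Z|\leq-|Z|+(1+|h|)w\leq-r+4w+4\Lambda w^2<v.
\]
Hence $|Z(s)|\leq r+vs$ on $[0,t]$. Since $|X|\leq|Z|+w$, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}

In both parts we apply Lemma \ref{lem:ball} in consecutive steps and restart the noise at each step. A step ends when $|W^r|$ reaches $w$ or a prescribed time limit expires.

\begin{proof}[Proof of Theorem \ref{thm:converse} (a)]
Take any $r_0\geq5$, and put $w_k:=\hat\rho(r_k+4)^{-1/3}\leq1$ and $r_{k+1}:=r_k+3w_k$. In step $k$, use $r=r_k$, $w=w_k$, $v=4/w_k$ and the time limit $w_k^2/2$. By induction, the image of $B_{r_0}$ stays in $B_{r_{k+1}}$ during this step.

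By scaling and the strong Markov property, the durations of the steps are $w_k^2\eta_k$, with $\eta_k\in(0,\frac12]$ independent and identically distributed. Since $\hat\rho$ is finite and nondecreasing, we have $r_k\to\infty$ and
\[
3\sum_kw_k^2=\sum_kw_k(r_{k+1}-r_k)\geq\int_{r_0}^\infty\hat\rho(u+4)^{-1/3}\,\dd u=\infty.
\]
The durations are thus independent, positive and uniformly bounded, and their means have infinite sum. So their sum is almost surely infinite, and $\tau^\star(B_{r_0})=\infty$. Let $r_0\to\infty$ along the integers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse} (b)]
By (a), almost surely no solution started at a rational time explodes. Every solution extends backwards to a rational time, so $\varphi$ is a global continuous random dynamical system on a shift-invariant set of full measure. By \cite[Theorem 4.2]{CDS}, such a system has a weak set attractor if, for each $\varepsilon>0$, there is a compact set $C_\varepsilon$ with
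\begin{equation}\label{eq:CDS}
\limsup_{t\to\infty}\P\big(\varphi_t(B)\not\subseteq C_\varepsilon\big)<\varepsilon\qquad\text{for all bounded }B.
\end{equation}
The attractor constructed there depends only on the past.

Let $r_n:=\sqrt{108n}$. In a step at level $n$, use $r=r_n$, $w=36/r_n=\sqrt{12/n}$, $v=-r_n/2$ and the time limit $2/n=3w/|v|$. By the choice of $K_1$, we have $4\Lambda w^2\leq(\frac14+o(1))r_n$. So Lemma \ref{lem:ball} applies for all $n\geq n_0$, for some $n_0\geq2$. Squaring shows that $r_n+w\leq r_{n+1}$ and $r_n-2w\leq r_{n-1}$.

Hence the image of $B_{r_n}$ stays in $B_{r_{n+1}}$ during the step, and it ends in $B_{r_{n-1}}$ if the time limit is reached. By Doob's inequality, the latter has probability at least $1-(4/n)/w^2=\frac23$. We then move to level $(n-1)\vee n_0$, and otherwise to level $n+1$.

The level is dominated by a reflected random walk with negative drift. It reaches $n_0$ almost surely, and the number $L$ of steps between consecutive visits to $n_0$ has finite mean. From the first visit on, time splits into independent, identically distributed cycles of positive duration. Their starting times form a renewal process. So the expected number of cycles starting in any unit interval is at most a constant $C$, which does not depend on the initial level.

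A cycle of $L$ steps has duration at most $L$ and keeps the image inside $B_{r_{n_0+L}}$. If it starts in $(t-j-1,t-j]$ and ends after time $t$, then $L>j$. Each cycle is independent of its starting time. Starting at a level $n$ with $B\subseteq B_{r_n}$, we therefore get
\[
\limsup_{t\to\infty}\P\big(\rad\varphi_t(B)>r_{n_0+m}\big)\leq C\sum_{j\geq0}\P(L>m\vee j)=C\,\E\big[L\,\mathbf 1_{\{L>m\}}\big].
\]
The right-hand side does not depend on $B$ and tends to $0$ as $m\to\infty$. This gives \eqref{eq:CDS}.
\end{proof}

\appendix
\section{Separating Two Points}\label{app:sep}

As in \cite[Appendix B]{CES}, we translate the pair, stretch it, and translate it again. Here the stretching is done by holding the complex ratio of the two points fixed.

\begin{lemma}\label{lem:sep}
Suppose that $\rho'(r)\geq1$ for all large $r$. For any $x\neq y$ and any $\ell>0$, there is a time $T$ such that
\[
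\P\big(|\varphi_T(x)|<1,\ |\varphi_T(y)|>\ell\big)>0.
\]
\end{lemma}

\begin{proof}
Write $(x,y)\leadsto(x',y')$ if every neighborhood of $(x',y')$ contains the pair $(\varphi(T,\omega,x),\varphi(T,\omega,y))$ for some time $T$ and some continuous path $\omega$. This relation is transitive, by continuity in the initial point and concatenation of paths. Since $\varphi$ is continuous in $\omega$ and Wiener measure has full support, it suffices to show that $(x,y)\leadsto(0,y')$ for some $y'$ with $|y'|>\ell$.

\textbf{Step 1 -- Translating:}
The paths $\omega(t)=tb/T$ with $T\downarrow0$ show that $(x,y)\leadsto(x+b,y+b)$ for all $x,y,b\in\C$. Indeed, in the time variable $t/T$ the equation becomes $\dot X=b+TF(X)$.

\textbf{Step 2 -- Stretching:}
Let $\delta:=|y-x|$. Choose $n$ so large that $n\delta\geq3$ and $\rho'\geq1$ on $[n\delta,\infty)$, and put $a:=n(1+i)$. Then $|a+1|\geq|a|+1/\sqrt2$. Let $\xi$ solve
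\[
\dot\xi=F\big((a+1)\xi\big)-F(a\xi),\qquad\xi(0)=y-x.
\]
Both $a\xi$ and $(a+1)\xi$ solve \eqref{SDE} with the driving path
\[
\omega(t)=a\xi(t)-a\xi(0)-\int_0^tF(a\xi(s))\,\dd s.
\]
Whenever $|\xi|\geq\delta$, we have
\[
\frac{\dd}{\dd t}\log|\xi|=\operatorname{Re}\frac{\dot\xi}{\xi}
=-1+n\Big(\rho\big(|a+1|\,|\xi|\big)-\rho\big(|a|\,|\xi|\big)\Big)\geq-1+\frac{n\delta}{\sqrt2}\geq1.
\]
So $|\xi(t)|>\ell$ at some time $t$ in the interval of existence. Together with Step 1, this gives
\[
(x,y)\leadsto\big(a\xi(0),(a+1)\xi(0)\big)\leadsto\big(a\xi(t),(a+1)\xi(t)\big)\leadsto\big(0,\xi(t)\big).\qedhere
\]
\end{proof}

\end{document}
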